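\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\bf A short proof of Tauraso's congruences\\ for the truncated Ap\'ery series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Tauraso's congruences modulo $p^3$ for
$\sum_{k=1}^{p-1}\frac{1}{k^2}\binom{2k}{k}^{-1}$ and
$\sum_{k=1}^{p-1}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}$
which uses neither multiple harmonic sums nor Bernoulli numbers.
\end{abstract}

\section{Introduction}
Ap\'ery's work on irrationality \cite{Ap,VPo} made famous the two series
$$\sum_{k=1}^{\infty}\frac{1}{k^2}\binom{2k}{k}^{-1}=\frac13\,\zeta(2)
\quad\mbox{and}\quad
\sum_{k=1}^{\infty}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}=-\frac25\,\zeta(3).$$
In 2009, Tauraso \cite[Theorem 4.1]{Ta09} found that their rational coefficients survive truncation at a prime $p>5$: with $H(1)=\sum_{k=1}^{p-1}\frac1k$,
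$$\sum_{k=1}^{p-1}\frac{1}{k^2}\binom{2k}{k}^{-1}\equiv\frac13\,\frac{H(1)}{p}
\quad\mbox{and}\quad
\sum_{k=1}^{p-1}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}\equiv-\frac25\,\frac{H(1)}{p^2}\pmod{p^3}.$$
His proof starts from finite forms of the two series, whose remainders contain the reciprocals of $\binom{p-1}{k}\binom{p-1+k}{k}$, and expands these reciprocals in powers of $p$. This produces multiple harmonic sums of weight up to five. They are evaluated by means of an identity of Hern\'andez and of congruences from \cite{Ho,Sun,Zh}, most of which involve Bernoulli numbers. Later work on higher Ap\'ery-like series \cite{HP,HPT} also goes through multiple harmonic sums.

We keep the starting point but avoid the expansion. Up to a linear factor, the product of the two binomial coefficients is a number $P\equiv1\pmod{p^2}$, and for such a number
$$\frac1P\equiv 2-P\pmod{p^4}.$$
This is the usual Newton step for a reciprocal. It moves the binomial coefficients to the numerator, where the sums have closed forms, and it gives both congruences at once.

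Sections 2 and 3 contain three known lemmas, each proved in full. The last section deduces the two congruences and then extends the second one to the modulus $p^4$.

\section{Old results concerning harmonic sums}
Put $H(r;n)=\sum_{k=1}^n k^{-r}$. Throughout, $p>5$ is a prime, $h=(p-1)/2$ and $H(r)=H(r;p-1)$. For rational numbers, $a\equiv b\pmod{p^m}$ means that $(a-b)/p^m$ is $p$-integral, whether or not $a$ and $b$ are. We take for granted only two textbook facts:
\begin{enumerate}
\item[(i).] for even $r$ with $0<r<p-1$, we have $2H(r;h)\equiv H(r)\equiv0\pmod p$;
\item[(ii).] (Wolstenholme) $H(1)\equiv0\pmod{p^2}$.
\end{enumerate}

The next two congruences were obtained through Bernoulli numbers in \cite{Sun} and in \cite[Theorem 2.1]{Ta09} respectively. The classical pairing of $k$ with $p-k$ is enough for both.

\begin{lem}\label{L21} For any prime $p>5$
\begin{align}
H(2;h)+7\,\frac{H(1)}{p}&\equiv0\pmod{p^3},\label{half}\\
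6H(1)+3pH(2)+p^2H(3)&\equiv0\pmod{p^5}.\label{full}
\end{align}
\end{lem}
\begin{proof}
Each pair $\{k,p-k\}$ has exactly one member not exceeding $h$ and exactly one even member, so
$$\frac{H(1)}{p}=\sum_{k=1}^h\frac{1}{k(p-k)}=\sum_{k=1}^h\frac{1}{2k(p-2k)}.$$
Taking eight times the second sum minus the first, the left side of \eqref{half} becomes
$$\sum_{k=1}^h\left(\frac1{k^2}+\frac{4}{k(p-2k)}-\frac1{k(p-k)}\right)
=\sum_{k=1}^h\frac{p^2}{k^2(p-k)(p-2k)}.$$
Modulo $p^3$ this is $\frac12p^2H(4;h)$, which vanishes by (i).

Now let $u=1/k$, $v=1/(p-k)$ and $t=uv$. Then $u+v=pt$, so $u^2+v^2=p^2t^2-2t$ and $u^3+v^3=p^3t^3-3pt^2$. Hence
\begin{equation}\label{pair}
6(u+v)+3p(u^2+v^2)+p^2(u^3+v^3)=p^5t^3,
\end{equation}
and summing over $k=1,\dots,h$ gives \eqref{full}.
\end{proof}

\section{Two preliminary lemmas}
For $0\le k\le n$ let
$$c(n,k)=(-1)^k\binom nk\binom{n+k}{k}=(-1)^k\,\frac{(n+k)!}{k!^2\,(n-k)!}.$$
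Writing out the factors, we see that for $0\le k<n$
\begin{equation}\label{prod}
P_k(n):=\prod_{j=1}^k\left(1-\frac{n^2}{j^2}\right)
=\left(1-\frac kn\right)c(n,k)=\left(1+\frac kn\right)c(n-1,k).
\end{equation}
We will compare the two sums
$$R_r(n)=\sum_{k=1}^n\frac{1}{k^r\,c(n,k)}\quad\mbox{and}\quad
A_r(n)=\sum_{k=1}^n\frac{c(n,k)}{k^r}.$$
The first one is the remainder in Ap\'ery's finite identities \cite{Ap,VPo}. We arrange the classical telescoping argument so that one sum proves both of them.

\begin{lem}\label{L31} For $n\ge1$
\begin{align*}
3\sum_{k=1}^{n}\frac{1}{k^2}\binom{2k}{k}^{-1}&=-2\sum_{k=1}^n\frac{(-1)^k}{k^2}-(-1)^nR_2(n),\\
5\sum_{k=1}^{n}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}&=-2H(3;n)+R_3(n).
\end{align*}
\end{lem}
\begin{proof}
Write $P_k=P_k(n)$. We have $1/P_k-1/P_{k-1}=n^2/(k^2P_k)$ for $0<k<n$, and $-2P_{n-1}=(-1)^n\binom{2n}{n}=c(n,n)$. Therefore
$$T:=\sum_{k=1}^{n-1}\frac{2}{k^2P_k}=\frac{2}{n^2}\left(\frac1{P_{n-1}}-1\right)
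=-\frac{4}{n^2c(n,n)}-\frac2{n^2}.$$
By \eqref{prod}, $1/c(n,k)=(1-k/n)/P_k$ and $1/c(n-1,k)=(1+k/n)/P_k$, so
\begin{align*}
R_2(n)+R_2(n-1)&=\frac1{n^2c(n,n)}+T=-\frac{3}{n^2c(n,n)}-\frac2{n^2},\\
R_3(n)-R_3(n-1)&=\frac1{n^3c(n,n)}-\frac Tn=\frac{5}{n^3c(n,n)}+\frac2{n^3}.
\end{align*}
Multiply the first line by $(-1)^n$ and sum each line over $n$, starting from $R_r(0)=0$.
\end{proof}

The second sum has a closed form. Both the formula and the method of partial fractions are Prodinger's \cite{Pr08,Pr10}; the formula is also quoted, in connection with other congruences, in \cite[Section 3]{Ta19}.

\begin{lem}\label{L32} For $n\ge1$
\begin{align*}
A_0(n)&=(-1)^n-1, & A_1(n)&=-2H(1;n),\\
A_2(n)&=-2H(1;n)^2, & A_3(n)&=-\frac43H(1;n)^3-\frac23H(3;n).
\end{align*}
\end{lem}
\begin{proof}
Let $f(x)=\prod_{j=1}^n\frac{j+x}{j-x}$. The rational function $f(x)/x$ vanishes at infinity, and its poles $k=0,1,\dots,n$ are simple with residues $c(n,k)$. Hence
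$$f(x)=1+\sum_{k=1}^n c(n,k)\,\frac{x}{x-k}.$$
Letting $x\to\infty$ gives $A_0(n)$. Expanding at $x=0$ gives
$$1-\sum_{r\ge1}A_r(n)x^r=f(x)=\exp\left(2H(1;n)\,x+\frac23H(3;n)\,x^3+O(x^5)\right),$$
and we compare the coefficients of $x$, $x^2$ and $x^3$.
\end{proof}

\section{Proof of the main result and a refinement}
From now on $n=p-1$ is understood in $R_r$ and $A_r$, and $P_k$ stands for $P_k(p)$.

\begin{thm}[Tauraso]\label{T41} For any prime $p>5$
$$\sum_{k=1}^{p-1}\frac{1}{k^2}\binom{2k}{k}^{-1}\equiv\frac13\,\frac{H(1)}{p}\pmod{p^3}$$
and
$$\sum_{k=1}^{p-1}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}\equiv-\frac25\,\frac{H(1)}{p^2}\pmod{p^3}.$$
\end{thm}
\begin{proof}
Let $1\le k\le p-1$. Every factor of $P_k$ is congruent to $1$ modulo $p^2$, so
\begin{equation}\label{newton}
\frac1{P_k}=2-P_k+\frac{(1-P_k)^2}{P_k}\equiv2-P_k\pmod{p^4}.
\end{equation}
We multiply by $1+k/p$, which costs one power of $p$. By \eqref{prod} the result is
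$$\frac1{c(p-1,k)}\equiv2\left(1+\frac kp\right)-\left(1+\frac kp\right)^2c(p-1,k)\pmod{p^3}.$$
Dividing by $k^r$ and summing over $k$, we get for $r=2,3$
$$R_r\equiv2H(r)+\frac{2H(r-1)}{p}-A_r-\frac{2A_{r-1}}{p}-\frac{A_{r-2}}{p^2}\pmod{p^3}.$$
Lemma \ref{L32} gives the exact values $A_0=0$ and $A_1=-2H(1)$. Together with (ii), it also gives $A_2\equiv0$ and $A_3\equiv-\frac23H(3)$ modulo $p^4$. Thus
$$R_2\equiv2H(2)+\frac{6H(1)}{p}\quad\mbox{and}\quad
R_3\equiv\frac83H(3)+\frac{2H(2)}{p}+\frac{2H(1)}{p^2}\pmod{p^3}.$$
We insert these values in Lemma \ref{L31}. Since $\sum_{k=1}^{p-1}(-1)^k/k^2=\frac12H(2;h)-H(2)$, we obtain, modulo $p^3$,
\begin{align}
3\sum_{k=1}^{p-1}\frac{1}{k^2}\binom{2k}{k}^{-1}
&\equiv\frac{H(1)}{p}-\left(H(2;h)+7\,\frac{H(1)}{p}\right),\notag\\
5\sum_{k=1}^{p-1}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}
&\equiv-\frac{2H(1)}{p^2}+\frac{2}{3p^2}\Bigl(6H(1)+3pH(2)+p^2H(3)\Bigr).\label{last}
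\end{align}
In each line the last term vanishes modulo $p^3$ by Lemma \ref{L21}.
\end{proof}

The error in \eqref{newton} is explicit, so the same computation can be carried one power of $p$ further.

\begin{thm}\label{T42} For any prime $p>7$
$$\sum_{k=1}^{p-1}\frac{(-1)^k}{k^3}\binom{2k}{k}^{-1}
\equiv-\frac25\,\frac{H(1)}{p^2}+\frac45\,\frac{H(1)^2}{p}\pmod{p^4}.$$
\end{thm}
\begin{proof}
Congruence \eqref{last} becomes an equality when we restore on its right side the discarded terms
$$\frac{4H(1)^2}{p}+\frac43H(1)^3+E,\qquad\mbox{where}\quad
E=\sum_{k=1}^{p-1}\left(1+\frac kp\right)\frac{(1-P_k)^2}{k^3P_k}.$$
Modulo $p^4$ we have $H(1)^3\equiv0$ by (ii), while by \eqref{pair} and (i) the last term of \eqref{last} is congruent to $-\frac23p^3H(6;h)\equiv0$. It remains to show that $E\equiv0\pmod{p^4}$.

Let $a_k=H(2;k)$. Since $1-P_k\equiv p^2a_k\pmod{p^4}$, we have $E\equiv p^3\sum_{k=1}^{p-1}a_k^2/k^2\pmod{p^4}$. Moreover $a_{p-k}\equiv-a_{k-1}\pmod p$ by (i). Using this symmetry and then the identity $3(a^2+b^2)(a-b)=2(a^3-b^3)+(a-b)^3$, we find
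$$6\sum_{k=1}^{p-1}\frac{a_k^2}{k^2}\equiv
3\sum_{k=1}^{p-1}(a_k^2+a_{k-1}^2)(a_k-a_{k-1})=2H(2)^3+H(6)\equiv0\pmod p,$$
again by (i).
\end{proof}

\end{document}
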